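\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\Jump}{\mathrm{Jump}}

\begin{document}

\title{Reeb Chord Estimates and Microlocal Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

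\begin{abstract}
Consider a closed connected Legendrian in a 1-jet bundle that carries a compactly supported sheaf. We (1)~prove Morse inequalities for its Reeb chords with respect to every complete contact form, and (2)~double the known sheaf-theoretic bound on the number of chords to a Hamiltonian pushoff. These estimates use cohomology twisted by the microlocal monodromy, and we show that the twisting cannot be removed. A sheaf of microlocal rank $r$ forces Arnold's bound, half of the total Betti number, exactly when $r=1$ or the dimension is at most two. If $r$ is invertible in the coefficient field, it forces $1/r^2$ times that bound. In dimension at least five this constant is optimal in positive characteristic, and optimal up to a factor $4/3$ in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $M$ be a manifold of dimension $n\geq1$. The 1-jet bundle $J^1(M)=T^*M\times\R$ has the standard contact form $\alpha_0=dt-\xi\,dx$. By a contact form we mean any multiple $\alpha$ of $\alpha_0$ by a positive function. It is \emph{complete} if its Reeb flow $\varphi_u$ exists for all time. A \emph{Reeb chord} of length $l>0$ on a closed Legendrian $\Lambda$ is a pair $(p,l)$ with $p,\varphi_l(p)\in\Lambda$. It is nondegenerate if the tangent spaces of $\Lambda$ and $\varphi_l(\Lambda)$ at $\varphi_l(p)$ meet only in zero. We call $\Lambda$ \emph{chord generic} if all chords are nondegenerate, and write $\Q(\Lambda)$ for the set of chords.

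Fix a field $\Bbbk$, and put $b_i(\Lambda)=\dim H^i(\Lambda;\Bbbk)$ and $b(\Lambda)=\sum_i b_i(\Lambda)$. Questions of Arnold \cite{Ar} suggest the inequality
\begin{equation}\label{arnold}
|\Q(\Lambda)|\geq\tfrac12\,b(\Lambda).
\end{equation}
It is false without further hypotheses \cite{EEMS}. For $\alpha_0$, it holds for horizontally displaceable Legendrians whose Chekanov--Eliashberg algebra has an augmentation \cite{EESu,EESa} or a finite dimensional representation \cite{DG}, and for Legendrians with a generating family linear at infinity \cite{ST}.

Li \cite{Li} approached \eqref{arnold} through compactly supported sheaves on $M\times\R$ with singular support on $\Lambda$. For $\alpha_0$, under orientability and spin assumptions, \cite[Theorems 1.2 and 1.3]{Li} assert \eqref{arnold} whenever such a sheaf has perfect stalks, with a graded refinement for pure sheaves. Following Dimitroglou Rizell and Sullivan \cite{DS1}, Li also estimates the chords between $\Lambda$ and a pushoff \cite[Theorem 1.8]{Li}.

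This paper has two aims. The first is to sharpen both estimates and to extend them to all complete contact forms. The second is to decide when a sheaf really does imply \eqref{arnold}. The proof of \cite[Theorem 4.11]{Li} treats the local system $\mu hom(\sF,\sF)$ as constant. This is automatic in microlocal rank one. In higher rank it is an additional hypothesis, and we show that the conclusion fails without it.

\subsection{Results and Methods}
Identify $J^1(M)$ with $T^{*,\infty}_{\tau>0}(M\times\R)$. We say that $\Lambda$ \emph{carries} $\sF$ if $\sF$ is a bounded complex of sheaves of $\Bbbk$-vector spaces on $M\times\R$ with $SS^\infty(\sF)=\Lambda$ and finite dimensional microstalks. If $\Lambda$ is connected, the microstalk $A\neq0$ is well defined up to shift. The sheaf has \emph{rank $r$} if $A$ is $\Bbbk^r$ in a single degree. The complex
$$\sE=\mu hom(\sF,\sF)|_\Lambda$$
is locally constant with stalk $\mathrm{End}(A)$. Its monodromy is conjugation by the microlocal monodromy of $\sF$.

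Let $\Q_i(\Lambda)$ be the set of chords of degree $i$. The degree is defined in Lemma \ref{local}, and for $\alpha_0$ it is that of \cite{Li}. Set
\begin{gather*}
e(z)=\sum_i\dim H^i\mathrm{End}(A)\,z^i,\qquad P(z)=\sum_i\dim H^i(\Lambda;\sE)\,z^i,\\
C(z)=\sum_i\big(|\Q_i(\Lambda)|+|\Q_{n-i}(\Lambda)|\big)z^i.
\end{gather*}

\begin{theorem}\label{morse}
Let $M$ be any manifold and $\alpha$ any complete contact form on $J^1(M)$. Let $\Lambda$ be a closed connected chord generic Legendrian that carries a compactly supported sheaf $\sF$. Then
$$e(z)\,C(z)=P(z)+(1+z)R(z)$$
for a series $R$ with coefficients in $\Z_{\geq0}\cup\{\infty\}$. If $\Q(\Lambda)$ is finite, $R$ is a Laurent polynomial with finite coefficients.
\end{theorem}

\begin{corollary}\label{cor}
In this situation, suppose that $\Q(\Lambda)$ is finite.
\begin{enumerate}
\item If $\sE$ is constant, then $C(z)\geq\sum_i b_i(\Lambda)z^i$ for every real $z>0$. The case $z=1$ is \eqref{arnold}. If moreover $\sF$ has rank $r$, the coefficients of $C$ satisfy the strong Morse inequalities of $\Lambda$. All this applies whenever $\sF$ has rank one.
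\item Suppose that $\Lambda$ carries compactly supported rank one sheaves in every positive characteristic. Let $\tau_i$ be the least number of generators of the torsion of $H_i(\Lambda;\Z)$. Then
$$|\Q_i(\Lambda)|+|\Q_{n-i}(\Lambda)|\geq\mathrm{rank}\,H_i(\Lambda;\Z)+\tau_i+\tau_{i-1}.$$
If also $\pi_1(\Lambda)=1$ and $n\geq6$, then $2|\Q(\Lambda)|$ is at least the Morse number of $\Lambda$.
\item If $\sF$ has rank $r$ and $n\leq2$, then \eqref{arnold} holds.
\item If $\sF$ has rank $r$ and $r\neq0$ in $\Bbbk$, then $|\Q(\Lambda)|\geq b(\Lambda)/(2r^2)$.
\end{enumerate}
\end{corollary}

Next let $\Lambda^s$, $0\leq s\leq1$, be a Legendrian isotopy from $\Lambda$ to $\Lambda'$, with Hamiltonian $H_s=\alpha(\partial_s)$ along $\Lambda^s$ and oscillation
$$h=\int_0^1\Big(\max_{\Lambda^s}H_s-\min_{\Lambda^s}H_s\Big)\,ds.$$
Let $\Q(\Lambda,\Lambda')$ be the set of $(p,u)\in\Lambda'\times\R$ with $\varphi_u(p)\in\Lambda$. Define $\Q_i^{\leq h}(\Lambda)$ and $C_h(z)$ by keeping only the chords of $\Lambda$ of length at most $h$. We write $[\,\cdot\,]_i$ for the coefficient of $z^i$.

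\begin{theorem}\label{pushoff}
In the situation of Theorem \ref{morse}, if the chords in $\Q(\Lambda,\Lambda')$ are nondegenerate, then
$$e(1)\,|\Q(\Lambda,\Lambda')|\geq2\sum_i\max\{0,[P-e\,C_h]_i\}.$$
In particular, if $\sF$ has rank $r$ and $\sE$ is constant, then
$$|\Q(\Lambda,\Lambda')|\geq2\sum_i\max\big\{0,\ b_i(\Lambda)-|\Q^{\leq h}_i(\Lambda)|-|\Q^{\leq h}_{n-i}(\Lambda)|\big\}.$$
\end{theorem}

\begin{remark}
The last bound is at least twice that of \cite[Theorem 1.8]{Li}, which sums $b_i(\Lambda)$ over the degrees where both subtracted terms vanish. It is also at least twice the quantity $b(\Lambda)-2|\Q^{\leq h}(\Lambda)|$ obtained in \cite{DS2}, under different hypotheses, for much more general contact manifolds. It is attained by the standard sphere and a small pushoff, which have four chords between them.
\end{remark}

One would like to replace $\sE$ by a constant sheaf throughout. Our main construction shows that this is impossible, and that the factor $r^2$ in Corollary \ref{cor}(4) is correct. Let $\kappa(n,r,\Bbbk)$ be the infimum of $2|\Q(\Lambda)|/b(\Lambda)$ over closed connected chord generic Legendrians in $(J^1(\R^n),\alpha_0)$ that carry a compactly supported sheaf of rank $r$.

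\begin{theorem}\label{sharp}
Let $r\geq2$.
\begin{enumerate}
\item If $n\geq3$ and $T^r-1$ splits into linear factors over $\Bbbk$, then $\kappa(n,r,\Bbbk)\leq1/r$. The examples can be chosen spin.
\item Let $n\geq5$, and let $\Bbbk$ be algebraically closed with $r\neq0$ in $\Bbbk$. Then
$$\kappa(n,r,\Bbbk)=\frac1{r^2}\ \text{ if }\mathrm{char}\,\Bbbk>0,\qquad
\frac1{r^2}\leq\kappa(n,r,\Bbbk)\leq\frac4{3r^2}\ \text{ if }\mathrm{char}\,\Bbbk=0.$$
\item Let $\Bbbk=\Z/2$ and $n\geq3$. There are closed connected chord generic Legendrians in $(J^1(\mathbb{RP}^{n-2}\times\R^2),\alpha_0)$, carrying compactly supported sheaves of rank two, for which $2|\Q(\Lambda)|/b(\Lambda)$ tends to $1/(n-1)$.
\end{enumerate}
\end{theorem}

Thus, over an algebraically closed field, a compactly supported sheaf of rank $r$ forces \eqref{arnold} if and only if $r=1$ or $n\leq2$. Part (3) shows that Corollary \ref{cor}(4) needs its assumption on the characteristic.

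\begin{remark}
A small perturbation makes the examples real analytic without changing the number of chords. Their sheaves are then constructible with perfect stalks. Part (1) with $r=2$ therefore contradicts \cite[Theorems 1.2 and 1.3]{Li} as stated, over every field and for every $n\geq3$. Those theorems hold for connected $\Lambda$ and $\sF\neq0$ with $\sE$ constant, and in that case they are contained in Corollary \ref{cor}(1). There is no conflict with \cite{DG}, where the algebra has no group ring coefficients and so no monodromy occurs.

We do not determine $\kappa$ exactly in characteristic zero. For $n=3,4$ and $\Bbbk$ as in (2), we only obtain $1/r^2\leq\kappa\leq1/r$.
\end{remark}

\subsubsection{Persistence along a Reeb flow}
For the lower bounds we use the persistence module formed by homomorphisms from $\sF$ to its images under the Reeb flow, as in \cite{Ta,Ike,AI,Li}. Its jumps are given by a Sato--Sabloff triangle, which Kuo and Li \cite{KL} established for general Reeb flows. The additional point is that all bars are bounded, whatever the dynamics of $\alpha$. The proof is modelled on the cofinality argument for wrappings in \cite{GPS,Kuo}. Counting both ends of each bar gives the factor two in Theorem \ref{pushoff}.

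\subsubsection{Trading parallel sheets for a covering}
For the examples, we take a fillable link in which almost all chords end on $k$ parallel strands, and multiply it by a closed manifold $B$. We then replace the $k$ parallel copies of $B$ by a connected $k$-fold covering. This saves a fixed proportion of the chords at a bounded cost. The sheaf survives the replacement if it has suitable monodromy along $B$. The standard ingredients are fillings built from saddles \cite{EHK,BST}, doubles of fillings \cite{Ek}, and the trivalent vertex of \cite{TZ,CZ}.

\subsection{Organization of the Paper}
Sections \ref{contact} and \ref{sheaf} collect preliminaries. Section \ref{persist} describes the persistence module. Section \ref{estimate} proves Theorem \ref{morse}, Corollary \ref{cor} and Theorem \ref{pushoff}. Section \ref{examples} proves Theorem \ref{sharp}.

\section{Preliminaries in Contact Topology}\label{contact}

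In this section and in Section \ref{examples}, the contact form is $\alpha_0$. We view a Legendrian $L\subset J^1(M_0\times\R_s)$ as a movie of fronts, and denote the momentum dual to $s$ by $\sigma$.

For $M_0=\R$, a \emph{birth} or a \emph{saddle} is a movie that is constant outside a box, and whose front inside the box is
\begin{equation}\label{cusp}
t=\pm\psi(x,s)^{3/2},\qquad\psi\geq0.
\end{equation}
Here $\partial_s\psi\geq0$, and $\psi=\partial_x\psi=0$ at exactly one point. Near that point $\psi=s-x^2$ for a birth and $\psi=s+x^2$ for a saddle, in translated coordinates. A birth creates an eye, and a saddle merges two facing cusps.

For a positive function $\rho(s)$, let $\rho L$ be obtained from $L$ by multiplying the height $t$ by $\rho(s)$. The following lemma is standard; compare \cite{BST,EHK}.

\begin{lemma}\label{scale}
\begin{enumerate}
\item Suppose that over a compact $s$-interval, $L$ is a concatenation of births, saddles and traces of isotopies of closed Legendrians. Then $\rho L$ has no chords over this interval if $\rho'/\rho$ is large enough there.
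\item Where $L$ is the constant movie of a Legendrian $\Gamma$, the chords of $\rho L$ are the pairs consisting of a chord of $\Gamma$ and a critical point of $\rho$. Such a chord is nondegenerate if both members of the pair are.
\end{enumerate}
\end{lemma}
\begin{proof}
Chords of $\rho L$ correspond to pairs of distinct points of $L$ with the same $(x,\xi,s)$ whose remaining coordinates differ by $\Delta t,\Delta\sigma$ with
\begin{equation}\label{chordeq}
\Delta\sigma+(\rho'/\rho)\,\Delta t=0.
\end{equation}
This gives (2). In (1), the map on $L$ that forgets $\sigma$ is injective, and is an immersion away from the birth and saddle points. Suppose that \eqref{chordeq} has solutions with $\rho'/\rho\to\infty$. Then $\Delta t\to0$, so along a subsequence both points converge to the same $p\in L$. If the map is an immersion at $p$, then $|\Delta\sigma|\leq\mathrm{const}\cdot|\Delta t|$ and $\Delta t\neq0$, contradicting \eqref{chordeq}. Otherwise the points lie on the two sheets of \eqref{cusp}. Then $\Delta\sigma\,\Delta t\geq0$ and $\Delta t\neq0$, again contradicting \eqref{chordeq}.
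\end{proof}

We also use two general position facts. A generic Legendrian immersion is an embedding, and a generic Legendrian is chord generic. Both can be achieved by a small perturbation supported near the locus where they fail.

\section{Preliminaries in Sheaf Theory}\label{sheaf}

\subsection{Standard Results}
All functors are derived. We use the singular support estimates of \cite[Section 5.4]{KS} and the following results. See \cite{RS} for the passage to unbounded complexes.

\smallskip
\noindent\textbf{(S1) Sato's triangle} \cite[Sections 4.3, 4.4]{KS}. For a closed submanifold $i\colon Z\to Y$, let $\mathscr C_Z(\sK)$ be the cone of $i^{-1}\sK\otimes\omega_{Z/Y}\to i^!\sK$. It is the direct image of the microlocalization $\mu_Z\sK$ from the conormal sphere bundle, so it vanishes if $Z$ is noncharacteristic. For a hypersurface $Z=\{u=0\}$ it equals $(\Gamma_{u\geq0}\sK\oplus\Gamma_{u\leq0}\sK)|_Z$. For the diagonal and $\sK=\sHom(p_2^{-1}\sF,p_1^!\sG)$, it is the direct image of $\mu hom(\sF,\sG)$ from the cosphere bundle.

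\smallskip
\noindent\textbf{(S2) Cut-off} \cite[Proposition 5.2.3]{KS}. Let $\gamma\subset\R^k$ be a closed convex cone. If all covectors in $SS(\sH)$ are nonpositive on $\gamma$, then $\sH$ is pulled back from the $\gamma$-topology. In particular there are maps $\sH_v\to\sH_{v'}$ for $v'-v\in\gamma$, compatible with composition. Likewise, if a sheaf on $M\times\R$ has singular support in $\{\tau\geq0\}$, then its sections on $U\times(a,b)$ do not depend on $a<b$.

\smallskip
\noindent\textbf{(S3) Local structure} \cite[Proposition 6.6.1, Sections 7.2, 7.5]{KS}. Germs of contact transformations can be quantized, and quantization preserves $\mu hom$. Near a point where its Legendrian is the 1-jet of a function $g$, a sheaf with microstalk $A$ is microlocally a shift of $A_{\{t\geq g\}}$. Along a connected Legendrian, and under contact transformations, the microstalk changes only by shifts determined by Maslov indices.

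\smallskip
\noindent\textbf{(S4) Isotopies} \cite[Section 3]{GKS}. Let $\Lambda_v$, $v\in\R^k$, be a smooth family of closed Legendrians, with Hamiltonians $h_i=\alpha(\partial_{v_i})$. A sheaf $\sG$ carried by $\Lambda_0$ extends uniquely to a sheaf $\widehat\sG$ on $M\times\R\times\R^k$ with singular support on the movie of the family. A nonzero covector in $SS(\widehat\sG)$ consists of a nonzero covector over $\Lambda_v$ and a positive multiple of $-\sum h_i\,dv_i$. The slices $\sG_v$ are carried by $\Lambda_v$, have the microstalk of $\sG$ up to shift, and are compactly supported if $\sG$ is. Sheaves are transported in the same way along compactly supported isotopies of noncompact Legendrians.

\subsection{Replacing a Sheaf in a Box}
Let $U\subset M$ be open, and let $K\subset U$ be closed in $M$. Let $I'$ be a compact interval in an open interval $I$, and let $p\colon U\times I\to U$ be the projection. Suppose that a sheaf $\sF$ on $M\times\R$ has singular support in $\{\tau\geq0\}$ and is locally constant on $U\times(I\setminus I')$. By (S2), $\mathscr L=p_*(\sF|_{U\times I})$ is the restriction of $\sF$ to a slice above $I'$, so it is locally constant. We call
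$$\sG=\mathrm{Cone}(p^{-1}\mathscr L\to\sF|_{U\times I})$$
the \emph{reduction} of $\sF$ in the box. It vanishes above $I'$.

\begin{lemma}\label{replace}
Let $\sG'$ be a sheaf on $U\times I$ with singular support in $\{\tau\geq0\}$ that is isomorphic to $\sG$ outside $K\times I'$. Then there is a sheaf $\sF'$ that agrees with $\sF$ outside $K\times I'$ and has reduction $\sG'$. In particular, $\sF'$ and $\sG'$ have the same $SS^\infty$ and the same microstalks in the box.
\end{lemma}
\begin{proof}
On the box, $\sF$ is the fiber of a morphism $\sG\to p^{-1}\mathscr L[1]$. Since $\sG'$ vanishes above $I'$, (S2) gives $\Gamma(\{x\}\times I';\sG')=0$ for all $x$. Hence $p_!(\sG'_{K\times I'})=0$. As $p^{-1}\mathscr L[1]=p^!\mathscr L$, adjunction gives $Hom(\sG'_{K\times I'},p^{-1}\mathscr L)=0$ in all degrees. The given morphism therefore extends from the complement of $K\times I'$ to a morphism $\sG'\to p^{-1}\mathscr L[1]$. Its fiber is isomorphic to $\sF$ outside $K\times I'$, and we glue the two along this open set.
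\end{proof}

\section{Persistence and Reeb Flows}\label{persist}

Let $\alpha$ be complete. Let $\Lambda,\Lambda'$ be closed connected Legendrians carrying compactly supported sheaves $\sF,\sG$. Assume either that $\Lambda'=\Lambda$ is chord generic, or that all chords in $\Q(\Lambda,\Lambda')$ are nondegenerate.

For a family of Legendrians through $\Lambda'$ as in (S4), let $q$ and $v$ be the projections of $M\times\R\times\R^k$ to $M\times\R$ and $\R^k$. We consider
\begin{equation}\label{homsheaf}
v_*\sHom(q^{-1}\sF,\widehat\sG).
\end{equation}
The map $v$ is proper on the support. Let $\sH$ be the sheaf \eqref{homsheaf} for the family $\varphi_u(\Lambda')$, $u\in\R$, whose Hamiltonian is $1$.

\subsection{The Jumps}
The singular support estimates show that $SS(\sH)$ contains only nonpositive multiples of $du$. They also show that $\sH$ is locally constant away from the set of $u$ with $\Lambda\cap\varphi_u(\Lambda')\neq\varnothing$. This set is closed and discrete. By (S2), the stalks of $\sH$ form a persistence module that is constant on the half-open intervals $(u,u']$ between consecutive such values. Put $\Jump(u)=\mathrm{Cone}(\sH_u\to\sH_{u+\epsilon})$ for small $\epsilon>0$.

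The next statement is the Sato--Sabloff triangle of \cite{Li,KL}. We include a proof that does not use constructibility.

\begin{lemma}\label{jump}
$\Jump(u_0)\simeq\Gamma\big(T^{*,\infty}(M\times\R);\mu hom(\sF,\sG_{u_0})\big)$.
\end{lemma}
\begin{proof}
Write $Y=M\times\R$ and consider $\sK=\sHom(p_2^{-1}\sF,p_1^!\widehat\sG)$ on $(Y\times\R)\times Y$. Let $Z_1$ be the locus where the two points of $Y$ agree, let $Z_2=\{u=u_0\}$, and put $Z=Z_1\cap Z_2$. A nonzero covector of $SS(\widehat\sG)$ has nonzero components along both $Y$ and $\R$. Hence $Z_1$ and $Z_2$ are noncharacteristic for $\sK$. The morphism in (S1) is compatible with composition of embeddings, so
$$\mathscr C_Z(i_{Z_1}^!\sK)\simeq\mathscr C_Z(\sK)\simeq\mathscr C_Z(i_{Z_2}^!\sK).$$
Now take global sections. We have $i_{Z_1}^!\sK=\sHom(q^{-1}\sF,\widehat\sG)$, whose singular support misses $du$. So the left side gives $\Gamma_{u\leq u_0}(\sH)_{u_0}=\Jump(u_0)[-1]$. We also have $i_{Z_2}^!\sK=\sHom(p_2^{-1}\sF,p_1^!\sG_{u_0})[-1]$. So the right side gives the sections of $\mu hom(\sF,\sG_{u_0})[-1]$.
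\end{proof}

\begin{lemma}\label{local}
If $\sF$ and $\sG$ both have microstalk $A$, each nondegenerate point of $\Lambda\cap\varphi_u(\Lambda')$ contributes a shift of $\mathrm{End}(A)$ to $\Jump(u)$. If $\sG=\sF$, then $\Jump(0)=\Gamma(\Lambda;\sE)$, and every chord of length $l$ has a degree $d\in\Z$ such that it contributes
$$\mathrm{End}(A)[1-d]\ \text{ to }\Jump(l),\qquad\mathrm{End}(A)[d-n-1]\ \text{ to }\Jump(-l).$$
The degree is independent of $\sF$ and $\Bbbk$.
\end{lemma}
\begin{proof}
The sheaf $\mu hom(\sF,\sG_u)$ is supported on $\Lambda\cap\varphi_u(\Lambda')$. Near a nondegenerate point, apply a contact transformation that makes both Legendrians 1-jets of functions $g_1,g_2$. Then $g_2-g_1$ has a nondegenerate critical point of value zero, say of index $m$. By (S3), up to a common shift the two sheaves become $A_{\{t\geq g_1\}}$ and $A_{\{t\geq g_2\}}[c]$. The stalk of $\mu hom(\Bbbk_{\{t\geq g_1\}},\Bbbk_{\{t\geq g_2\}})$ is the stalk of $\Gamma_{\{t\geq g_1\}}\Bbbk_{\{t\geq g_2\}}$. This is the cohomology of a small ball relative to $\{g_2<g_1\}$, namely $\Bbbk[-m]$. So at this point
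$$\mu hom(\sF,\sG_u)=\mathrm{End}(A)[c-m],\qquad\mu hom(\sG_u,\sF)=\mathrm{End}(A)[-c-(n-m)].$$
For $\sG=\sF$ and $u=l$, put $d=m-c+1$. The Reeb flow identifies $\mu hom(\sF_l,\sF)$ with $\mu hom(\sF,\sF_{-l})$, which gives the contribution at $-l$. By (S3), $c$ is a Maslov index and does not depend on the sheaf.
\end{proof}

For $\alpha_0$, the integer $c$ is the difference of the Maslov potentials at the endpoints, and we recover the grading of \cite[Section 2.3 and Proposition 6.1]{Li}.

\subsection{Boundedness of the Bars}

\begin{lemma}\label{compare}
Let $\Lambda'_{a,u}$, $(a,u)\in\R^2$, be a family with $\Lambda'_{0,u}=\varphi_u(\Lambda')$. Suppose that its Hamiltonians satisfy $h_u>0$ and $0\leq h_a\leq c\,h_u$ for a constant $c$. Let $\sH^a$ be the sheaf \eqref{homsheaf} for the subfamily with $a$ fixed. Then for $a\geq0$ the structure maps of $\sH$ factor, naturally in $u$, as
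$$\sH_u\to\sH^a_u\to\sH_{u+ca}\qquad\text{and}\qquad\sH_{u-ca}\to\sH^{-a}_u\to\sH_u.$$
\end{lemma}
\begin{proof}
Form \eqref{homsheaf} on $\R^2$. Since $h_u>0$, the singular supports of $q^{-1}\sF$ and $\widehat\sG$ meet only in the zero section. For the same reason, the hypersurfaces $\{a=\mathrm{const}\}$ are noncharacteristic for $\widehat\sG$ and for $\sHom(q^{-1}\sF,\widehat\sG)$. So the sheaf on $\R^2$ restricts to the sheaves $\sH^a$. Its singular support is nonpositive on the cone $\{u\geq0,\ u+ca\geq0\}$, which contains $(1,0)$ and $(-1,c)$. Apply (S2).
\end{proof}

\begin{proposition}\label{bounded}
Each persistence module $H^j(\sH_u)$ is a direct sum of interval modules on bounded intervals $(a,b]$.
\end{proposition}
\begin{proof}
Fix $u_0$, and let $T_a$ denote translation by $a$ in the $t$-direction. Choose $a>0$ such that $T_{\pm a}(\mathrm{supp}\,\sG_{u_0})$ are disjoint from $\mathrm{supp}\,\sF$. Cutting off the Hamiltonian of $\partial_t$ gives a compactly supported Hamiltonian $H\geq0$ whose flow $\psi_s$ agrees with $T_s$ on $\varphi_{u_0}(\Lambda')$ for $|s|\leq a$.

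For the family $\psi_s\varphi_u(\Lambda')$, the ratio $h_s/h_u$ equals $H\circ\varphi_u$. So Lemma \ref{compare} applies with $c=\max H$. By uniqueness in (S4), the slices of $\widehat\sG$ at $(\pm a,u_0)$ are the translates $T_{\pm a*}\sG_{u_0}$. Thus $\widehat\sG$ vanishes near $\mathrm{supp}\,\sF\times\{(\pm a,u_0)\}$, and $\sH^{\pm a}_{u_0}=0$. It follows that both maps
$$\sH_{u_0-ca}\to\sH_{u_0}\qquad\text{and}\qquad\sH_{u_0}\to\sH_{u_0+ca}$$
are zero.

The cone of the second map is built from finitely many jumps, each finite dimensional. Hence $\sH_{u_0}$ is finite dimensional, and the module is a sum of interval modules \cite{CB}. The vanishing of the two maps shows that every interval containing $u_0$ is bounded.
\end{proof}

We call these intervals \emph{bars of degree $j$}. A bar $(a,b]$ of degree $j$ contributes one dimension to $H^j\Jump(a)$ and one to $H^{j-1}\Jump(b)$, and these contributions account for all the jumps.

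\section{Reeb Chord Estimation}\label{estimate}

\subsection{Self Chords}

\begin{proof}[Proof of Theorem \ref{morse}]
Take $\sG=\sF$. Sort the bars $(a,b]$ into five classes:
$$a=0,\qquad b=0,\qquad a<0<b,\qquad a>0,\qquad b<0.$$
Let $X,Y,Z,R_+,R_-$ be their respective generating series by degree, and put $Q(z)=\sum|\Q_i(\Lambda)|z^i$. Count the jumps at $u=0$, at $u>0$ and at $u<0$. Lemma \ref{local} and Proposition \ref{bounded} give
\begin{align*}
P(z)&=X+z^{-1}Y,\\
z^{-1}e(z)Q(z)&=z^{-1}(X+Z+R_+)+R_+,\\
z^{n+1}e(z)Q(z^{-1})&=Y+Z+R_-+z^{-1}R_-.
\end{align*}
Since $C(z)=Q(z)+z^nQ(z^{-1})$, the theorem holds with $R=R_++z^{-1}Z+z^{-2}R_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $\sE$ is constant, then $P(z)=e(z)\sum b_i(\Lambda)z^i$. Divide by $e(z)$, which is $r^2$ in rank $r$. In rank one the identity morphism trivializes $\sE$.

(2) Put $P_0(z)=\sum\mathrm{rank}\,H_i(\Lambda;\Z)z^i$. In characteristic $p$, the Poincar\'e polynomial of $\Lambda$ is $P_0+(1+z)\sum\tau_i(p)z^i$, where $\tau_i(p)$ is the $p$-rank of the torsion of $H_i(\Lambda;\Z)$. By (1), the $i$-th coefficient of $(C-P_0)/(1+z)$ is at least $\max_p\tau_i(p)=\tau_i$. This gives the inequality. Under the last hypotheses, Smale \cite{Sm} gives a Morse function with exactly $\mathrm{rank}\,H_i+\tau_i+\tau_{i-1}$ critical points of index $i$.

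(3) The identity is a nonzero element of $H^0(\Lambda;\sE)$, so $|\Q_0|+|\Q_n|\geq1$. This settles $n=1$. For $n=2$, setting $z=-1$ gives $\chi(\Lambda)=C(-1)$, which is even. Also
$$2r^2|\Q_1|\geq\dim H^1(\Lambda;\sE)>-r^2\chi(\Lambda),$$
so $2|\Q_1|\geq2-\chi(\Lambda)$. Hence $2|\Q(\Lambda)|\geq4-\chi(\Lambda)\geq b(\Lambda)$.

(4) The identity and the trace give maps $\Bbbk_\Lambda\to\sE\to\Bbbk_\Lambda$ with composition $r$. Hence $2r^2|\Q(\Lambda)|\geq P(1)\geq b(\Lambda)$.
\end{proof}

\subsection{Chords to a Pushoff}

\begin{proof}[Proof of Theorem \ref{pushoff}]
Let $\sF'$ be the transport of $\sF$ to $\Lambda'$. Let $\sH$ and $\sH'$ be the persistence modules of $(\sF,\sF)$ and $(\sF,\sF')$. Choose $h'>h$ such that $\Lambda$ has no chord with length in $(h,h']$.

Choose smooth functions $m_-(s)<H_s<m_+(s)$ with $\int_0^1(m_+-m_-)<h'$. Compose $\Lambda^s$ with the Reeb flow for time $-\int_0^sm_-$. This only translates $\sH'$. After reparametrizing, the isotopy is constant outside $[0,1]$ and its Hamiltonian takes values in $[0,h']$. Since the Reeb flow preserves $\alpha$, Lemma \ref{compare} applies to $\varphi_u(\Lambda^a)$ with $c=h'$. So the morphism $\sH_u\to\sH_{u+h'}$ factors through a translate of $\sH'$.

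The image of this morphism has one bar for each bar of $\sH$ longer than $h'$, and it is a subquotient of the translate of $\sH'$. Passing to a submodule or a quotient does not increase the number of bars \cite[Theorem 4.2]{BL}. Every bar of $\sH'$ has two finite ends, so
$$e(1)\,|\Q(\Lambda,\Lambda')|=2\,\#\{\text{bars of }\sH'\}\geq2\,\#\{\text{bars of }\sH\text{ longer than }h'\}.$$

Exactly $[P]_i$ bars of $\sH$ have the form $(0,l]$ in degree $i$ or $(-l,0]$ in degree $i+1$. They contribute to $H^{i-1}\Jump(l)$ and $H^{i+1}\Jump(-l)$ respectively. By Lemma \ref{local}, at most $[e\,C_h]_i$ of them have $l\leq h'$. Summing over $i$ proves the theorem.
\end{proof}

\section{Legendrians with Few Reeb Chords}\label{examples}

\subsection{Cobordisms of Coverings}
Let $B$ be a closed manifold and $V$ a local system of rank $r$ on $B$. A function $f$ on a finite covering $\pi\colon\widetilde B\to B$ defines an immersed Legendrian $\Lambda_f\subset J^1(B)$, with front $\{(\pi(y),f(y))\}$, and a sheaf
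$$V_f=(\pi\times\mathrm{id})_*\big((\pi^{-1}V)_{\{t<f\}}\big).$$
We call $f$ \emph{embedded} if $\Lambda_f$ is embedded. This is a generic condition, and $\Lambda_f$ then carries $V_f$ with rank $r$.

\begin{definition}\label{cobdef}
A \emph{$V$-cobordism} between coverings $\widetilde B_0,\widetilde B_1$ of $B$ consists of an embedded Legendrian $\Sigma\subset J^1(B\times\R_w)$, proper over $\R_w$, and a rank $r$ sheaf carried by $\Sigma$ that vanishes for $t\gg0$. We require that:
\begin{enumerate}
\item over $w\leq0$ and $w\geq1$, the pair is the constant movie of $(\Lambda_{f_0},V_{f_0})$ and $(\Lambda_{f_1},V_{f_1})$ respectively, for embedded functions $f_i$ on $\widetilde B_i$;
\item every component of $\Sigma$ reaches both ends.
\end{enumerate}
A covering is \emph{$V$-trivial} if it is $V$-cobordant to the trivial covering of the same degree.
\end{definition}

\begin{lemma}\label{push}
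\begin{enumerate}
\item If two coverings are $V$-cobordant, the embedded functions $f_0,f_1$ can be prescribed arbitrarily. In particular, $V$-cobordism is transitive.
\item Let $B'\to B$ be a finite covering, possibly disconnected. Two coverings of $B'$ that are cobordant for the pullback of $V$ are $V$-cobordant as coverings of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a cobordism over $B'$ whose ends embed in $J^1(B)$. After a small compactly supported isotopy, the whole cobordism embeds in $J^1(B\times\R)$. Transport the sheaf by (S4) and push it forward. Locally the pushforward is a direct sum, and each point of the Legendrian lies in the singular support of exactly one summand. So the rank is still $r$.

Apply this first with $B'=\widetilde B_i$ to the graph of a homotopy of functions. Concatenation gives (1). By (1) over $B'$, we can always arrange that the ends embed in $J^1(B)$, which gives (2).
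\end{proof}

We recall the trivalent vertex of \cite{TZ,CZ}. Over $\zeta\in\mathbb C$, the front $t=\pm\mathrm{Im}\,\zeta^{3/2}$ defines a smooth embedded Legendrian, parametrized by $\zeta^{1/2}$. The function $g=|\mathrm{Im}\,\zeta^{3/2}|$ vanishes on three rays, which bound three sectors. Assign distinct lines $\ell_i\subset\Bbbk^2$ to the sectors. Consider the subsheaf of the constant sheaf $\Bbbk^2$ with stalks
$$\Bbbk^2\ \text{ for }t<-g,\qquad\ell_i\ \text{ for }-g\leq t<g,\qquad0\ \text{ for }t\geq g.$$
This is a rank one sheaf carried by the Legendrian. Indeed, over $\zeta\neq0$ it is locally a sum of two sheaves $\Bbbk_{\{t<f\}}$, one for each sheet. Near the origin it is built by cones from sheaves $\Bbbk_{\{t<f\}}$, where the Lipschitz constant of $f$ on $\{|\zeta|<\epsilon\}$ tends to zero with $\epsilon$. So its only singular codirection at the origin is $dt$.

\begin{proposition}\label{trivial}
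Consider one of the following coverings $\pi\colon\widetilde B\to B$ of degree $k$.
\begin{enumerate}
\item[(a)] The pullback of the connected $k$-fold covering of $S^1$ under a submersion $\theta\colon B\to S^1$. Here we assume that $T^k-1$ splits over $\Bbbk$.
\item[(b)] The covering $S^m\to\mathbb{RP}^m$, with $m\geq1$ and $k=2$.
\end{enumerate}
Put $\sR=\pi_*\Bbbk$. The covering is $V$-trivial if $V=\sR$. It is also $V$-trivial if $k\neq0$ in $\Bbbk$ and $V\otimes\chi\simeq V$ for all characters $\chi$ of the deck group $\Z/k$.
\end{proposition}
\begin{proof}
We construct a Legendrian with a rank one sheaf as in Definition \ref{cobdef}, with the following ends. One end is $\Bbbk_f$ for a function $f$ on $\widetilde B$. The other consists of $k$ disjoint graphs, and the sheaf is given in the successive regions, from top to bottom, by a complete flag of local systems
$$0\subset\sR_1\subset\dots\subset\sR_k=\sR.$$
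This suffices, because after tensoring with $V$ the flag splits, with every quotient isomorphic to $V$. For $V=\sR$, this holds because the quotients are free $\Bbbk[\Z/k]$-modules of rank one. In the other case the flag already splits into characters.

\smallskip
(b) Let $\beta(w)$ equal $-1$ for $w\leq0$ and $1$ for $w\geq1$, with $\beta'>0$ in between. Let $y_0$ be a linear coordinate on the unit sphere $S^m$. The map $\zeta=\beta(w)+iy_0$ on $S^m\times\R$ is transverse to the origin and to the three rays. Pull back the trivalent vertex by this map. Label the two sectors adjacent to the positive real axis by $\langle e_1\rangle$ and $\langle e_2\rangle$, and the third by $\langle e_1+e_2\rangle$. Everything is invariant under the antipodal map combined with the exchange of $e_1$ and $e_2$, so it descends to $\mathbb{RP}^m$. For $w\geq1$ we get $\Bbbk_f$ with $f=\mathrm{Im}(1+iy_0)^{3/2}$. For $w\leq0$ we get two disjoint graphs and the flag $\langle e_1+e_2\rangle\subset\sR$.

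\smallskip
(a) By pulling back, we may assume that $B=\R/\Z$. We describe sheaves by flags, as in \cite{STZ,CZ}. Let $E$ be a vector space of dimension $j$ with an automorphism $T$. Lift a front with $j$ strands and no cusps to $\R\times\R$. A complementary region has \emph{level $m$} if $m$ strands pass above it. Label each region of level $m$ by an $m$-dimensional subspace of $E$, equivariantly for translation by $1$ and for $T$. Require the labels to increase downwards, and to differ on the left and right of each crossing. Such a labelling defines a rank one sheaf.

Let $v$ be a cyclic vector for $T$, and take $f(\theta)=\cos(2\pi\theta/j)$ on $\R/j\Z$. For $0<m<j$, the regions of level $m$ of $\Lambda_f$ are indexed by runs $i,\dots,i+m-1$ of consecutive integers. Label them by
$$U_i^m=\langle T^iv,\dots,T^{i+m-1}v\rangle.$$
Call this the diagram of $(E,v)$. For $E=\Bbbk[T]/(T^k-1)$ and $v=1$, its sheaf is $\Bbbk_f$.

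Suppose that $j\geq2$, and let $\eta\neq0$ be an eigenvalue of $T$. Then $v'=(T-\eta)v$ is a cyclic vector of the invariant hyperplane $E'=(T-\eta)E$. Let $\widetilde U_i^m$ be the subspaces defined by $v'$. We perform the following moves, periodically in $i$.

First, the lines $U_i^1,\widetilde U_i^1,U_{i+1}^1$ are distinct and coplanar. So a trivalent vertex replaces the crossing between $U_i^1$ and $U_{i+1}^1$ by two crossings, which enclose a region labelled $\widetilde U_i^1$.

Next, suppose that the levels above level $m$ have labels $\widetilde U$, that the levels below it have labels $U$, and that level $m$ reads
$$\dots,\ U_i^m,\ \widetilde U_i^m,\ U_{i+1}^m,\ \widetilde U_{i+1}^m,\ \dots$$
If $m<j-1$, the region $U_{i+1}^m$ is a triangle. A third Reidemeister move replaces it by a triangle of level $m+1$, lying between $U_i^{m+1}$ and $U_{i+1}^{m+1}$. The new label is $\widetilde U_i^m+\widetilde U_{i+1}^m=\widetilde U_i^{m+1}$. We are now in the same situation with $m+1$ in place of $m$.

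Finally, when $m=j-1$, each $U_i^{j-1}$ is a bigon between two regions labelled $E'$. Remove it by moving its two strands through a tangency. The trace of this move is an embedded Legendrian, because the two sheets have different slopes in $w$.

Near each triangle and bigon, the labels are coordinate subspaces for a suitable basis. There the sheaf is a sum of a constant sheaf and one sheaf $\Bbbk_{\{t<g\}}$ for each strand, so it extends over the move. The result is the diagram of $(E',v')$ with one disjoint circle below it. Induction on $j$ gives the required flag. The whole movie is a branched covering of the annulus, so each component reaches both ends.
\end{proof}

\subsection{The Construction}

\begin{theorem}\label{construct}
Let $B$ be a closed connected manifold and $V$ a local system of rank $r$ on $B$. Let $\widetilde B\to B$ be a $V$-trivial covering of degree $k$, and suppose that $\widetilde B$ has a Morse function with $\mu$ critical points. Then for $N\geq1$ there are closed connected chord generic Legendrians $\Lambda_N\subset J^1(B\times\R^2)$, carrying compactly supported sheaves of rank $r$, such that
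$$|\Q(\Lambda_N)|=2\mu N+O(1),\qquad b(\Lambda_N)=4k\,b(B)\,N+O(1)\qquad(N\to\infty).$$
In particular, $2|\Q(\Lambda_N)|/b(\Lambda_N)$ tends to $\mu/(k\,b(B))$.
\end{theorem}
\begin{proof}
By Lemma \ref{push}, choose a $V$-cobordism $\Sigma$ from constants $c_1<\dots<c_k$ on the trivial covering to an embedded Morse function $f$ on $\widetilde B$ with $\mu$ critical points. After scaling, its front lies in $|t|<1$. We build a movie in $J^1(B\times\R_x)$ with time $s$.

\smallskip
\emph{Step 1: a filling with large homology, for $0\leq s\leq1$.}
Start with $k+1$ nested eyes in the $(x,t)$-plane whose strands are horizontal over $0\leq x\leq3$. Put the upper strands at heights $c_1,\dots,c_k,3$ and the lower strands at heights $-5,\dots,-5-k$. Call the top strand $D$.

Fix a smooth function $\delta_0\colon\R\to[-5,0]$ with support $[-1,1]$ and minimum $-5$. Choose it so that $\delta_0''$ has exactly two zeros in $(-1,1)$, with signs $-,+,-$ on the complementary intervals. A \emph{dip} is a function $\delta_0((x-x_0)/\epsilon)$. Add to $D$ the sum $\delta$ of $N$ dips with disjoint supports in $(2,3)$. The resulting link $\Gamma_N$ is the rainbow closure of a pure positive braid with $2kN$ crossings.

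This link is obtained from the empty set by $k+1$ births, $2kN$ saddles and isotopies. Indeed, first create the nested eyes. To append a crossing between two adjacent upper strands, perform a first Reidemeister move on the outer one, to the right of the right cusp of the inner one. Let the swallowtail hang downwards, and merge its left cusp with that right cusp. Let $W_N$ be the resulting surface. It is connected, and $b(W_N)=2kN-k+1$.

The surface $W_N$ carries a rank one sheaf with compactly supported slices. Start with the direct sum of the constant sheaves on the half-open regions bounded by the eyes. Its microstalks on all upper strands lie in the same degree. This persists, since the degree is constant along a strand and the left ends are never changed. Isotopies are handled by (S4). At a saddle, the reduction in a box around the two cusps is a sum of two constant sheaves on wedges. They lie in the same degree, because the upper branch of each cusp belongs to an upper strand. Lemma \ref{replace} lets us replace this sum by the corresponding shift of the constant sheaf on $\{-\psi^{3/2}\leq t<\psi^{3/2}\}$.

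Take the product with $B$ and tensor with $V$. This gives a rank $r$ sheaf carried by $B\times W_N$. Extend the movie constantly to $s\geq1$.

\smallskip
\emph{Step 2: inserting the covering, for $2\leq s\leq3$.}
Consider the box $B\times(0,1)_x\times(1,\infty)_s\times(-2,2)_t$. It meets only the sheets $t=c_i$. Before tensoring with $V$, the reduction is, up to one overall shift, an iterated extension of the sheaves $\Bbbk_{\{t<c_i\}}$, pulled back from the interval. There are no $\mathrm{Ext}^1$ groups among these. So the reduction of our sheaf is a shift of $\bigoplus_iV_{\{t<c_i\}}$.

Put $w(x,s)=\beta(s)-100(x-\frac12)^2$, where $\beta=-1$ for $s\leq2$, $\beta=2$ for $s\geq3$, and $\beta'>0$ in between. This function has no critical value in $[0,1]$. Hence $\Sigma$ pulls back under $w$ to an embedded Legendrian with a rank $r$ sheaf. After the shift, this sheaf agrees with the reduction where $w<0$. The isomorphism extends over $|t|>1$, where both are pulled back from local systems on $B\times\R_w$. Insert it by Lemma \ref{replace}, with $K=B\times\{w\geq0\}$.

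Over $0<x<1$ this part of the movie is independent of $N$, and elsewhere it is constant. In the final slice, over a neighbourhood of $I_0=[0.48,0.52]$, the $k$ sheets have been replaced by the graph of $f$.

\smallskip
\emph{Step 3: moving the dips over the covering, for $4\leq s\leq5$.}
This step is a Legendrian isotopy, so the sheaf follows by (S4).

Multiply the front by a function $\lambda(x)\in[1,1.1]$ with $\lambda=1$ outside $(0,1)$ and $\lambda'=1$ near $I_0$. Then there are no chords over $I_0$, by Lemma \ref{scale}(2). Make the dips narrow and slide them along $D$ into the interior of $I_0$, so that $D$ remains of the form $t=3\lambda(x)+\delta(x)$. This is an isotopy of embedded Legendrians. Indeed, $D$ stays above the lower sheets, and it can meet the other sheets only where $|t|\leq1.1$. There $-4.4\leq\delta\leq-1.9$, so $|\delta'|\geq\mathrm{const}/\epsilon$, whereas the $x$-slopes of the other sheets are bounded.

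The Legendrian is now independent of $N$ outside $I_0$. A fixed perturbation there leaves $O(1)$ chords outside $I_0$, all nondegenerate.

Finally, lower all the lower sheets by a common function $g(x)\geq0$ supported in the interior of $I_0$. Choose it so that $g'>|\delta'|$ on the support of $\delta$, and so that $g'$ takes each value in $[-k-9,-1]$ exactly twice, transversely. The sheets over $I_0$ are now
$$t=3\lambda(x)+\delta(x),\qquad t=\lambda(x)f(y)\quad(y\in\widetilde B),\qquad t=-(5+i)\lambda(x)-g(x)\quad(0\leq i\leq k).$$
Their chords are as follows.
\begin{itemize}
\item Between $D$ and the graph of $f$, the equations are $df(y)=0$ and $\delta'(x)=f(y)-3\in(-4,-2)$. For narrow dips, each dip and each critical point give two nondegenerate solutions. This makes $2\mu N$ chords.
\item A chord between two branches of the graph of $f$ would require both $f$ and $df$ to agree. There are none, since $f$ is embedded. There are also none between two lower sheets.
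\item Between the graph of $f$ and the $i$-th lower sheet, the equations are $df(y)=0$ and $g'(x)=-5-i-f(y)$. This makes $2\mu(k+1)$ nondegenerate chords in total.
\item Between $D$ and the $i$-th lower sheet, the equation is $\delta'+g'=-8-i$. It has two solutions, both outside the support of $\delta$. These give $2(k+1)$ Morse--Bott copies of $B$ in total, which we perturb using a fixed Morse function on $B$.
\end{itemize}
The final slice $\Gamma_N'$ is therefore chord generic, with $2\mu N+O(1)$ chords.

\smallskip
\emph{Step 4: doubling.}
Let the movie be constant between the steps and for $5\leq s\leq6$. Reflect the movie and its sheaf in $s=6$. This gives a closed embedded Legendrian $L$ carrying a compactly supported sheaf of rank $r$.

Choose $\rho(s)>0$, symmetric about $s=6$, whose only critical point is a nondegenerate maximum there. Require $\rho'/\rho=1$ near $[2,3]$, and take $\rho'/\rho$ large on $[0,1]\cup[4,5]$. Apply Lemma \ref{scale} to $W_N$, to the isotopy of Step 3 and to the constant parts. It shows that the chords of $\rho L$ are those of $\Gamma_N'$, at $s=6$, together with chords over the compact region changed in Step 2 and over its mirror image. Near these regions, $\rho L$ is independent of $N$ up to a constant vertical scale. A fixed perturbation leaves $O(1)$ chords there, all nondegenerate. Call the result $\Lambda_N$. Then $|\Q(\Lambda_N)|=2\mu N+O(1)$.

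The manifold $\Lambda_N$ consists of two copies of $B\times W_N$, glued along $2(k+1)$ copies of $B\times S^1$ to a compact manifold whose diffeomorphism type is independent of $N$. The Mayer--Vietoris sequence gives
$$b(\Lambda_N)=2\,b(B)\,b(W_N)+O(1)=4k\,b(B)\,N+O(1).$$
The fibers of $w$ over $[0,2]$ are connected, and every component of $\Sigma$ reaches $w\leq0$. So every point of the first half of the movie can be joined to the connected manifold $B\times W_N$. Hence $\Lambda_N$ is connected.
\end{proof}

\subsection{The Optimal Constant}
An open embedding $B\times\R^2\subset\R^n$ transfers $\Lambda_N$ and its sheaf to $J^1(\R^n)$ without changing the chords. We write $\mathbb T^m$ for the $m$-torus, and recall that $\mathbb T^m\times\R$ embeds in $\R^{m+1}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $B=S^1\times\mathbb T^{n-3}$, let $\widetilde B$ be the $r$-fold covering in the first factor, and let $V=\pi_*\Bbbk$. By Proposition \ref{trivial}(a), the covering is $V$-trivial. Here $k=r$ and $\mu=b(B)=2^{n-2}$, so the limit in Theorem \ref{construct} is $1/r$.

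The existence of the sheaf forces the Maslov class to vanish, by (S3), so $\Lambda_N$ is orientable. For $n=3$ it is therefore spin. For $n>3$, the cobordism is diffeomorphic to the one for $n=3$ times $\mathbb T^{n-3}$. The same then holds for $\Lambda_N$, which is again spin.

\smallskip
(2) The lower bound is Corollary \ref{cor}(4). For the upper bound, let $\nu=\mathrm{char}\,\Bbbk$ if this is positive, and $\nu=1$ otherwise. Let $(\theta_1,\theta_2)\colon B_0\to\mathbb T^2$ be the circle bundle with Euler number $\nu$. Then
$$\pi_1(B_0)=\langle a_1,a_2,c\mid[a_1,a_2]=c^\nu,\ c\text{ central}\rangle.$$
The Gysin sequence gives $b(B_0)=8$ in positive characteristic and $b(B_0)=6$ in characteristic zero.

Let $\omega\in\Bbbk$ be a primitive $r$-th root of unity. On the vector space with basis $e_j$, $j\in\Z/r$, set $a_1e_j=\omega^je_j$ and $a_2e_j=e_{j+1}$. Their commutator is the scalar $\omega$, and we let $c$ act by a $\nu$-th root of $\omega$. This defines a local system $V$ of rank $r$. Conjugating by either of $a_1,a_2$ multiplies the other by $\omega^{\pm1}$. Hence $V\otimes\chi\simeq V$ for every character $\chi$ of the quotient $(\Z/r)^2$ of $\pi_1(\mathbb T^2)$.

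Put $B=B_0\times\mathbb T^{n-5}$. Let $B'\to B$ be the $r$-fold covering along $\theta_1$, and let $\widetilde B\to B'$ be the $r$-fold covering along $\theta_2$. By Proposition \ref{trivial}(a) and Lemma \ref{push}, $\widetilde B$ is $V$-cobordant to $r$ copies of $B'$, and these are $V$-cobordant to $r^2$ copies of $B$. So $\widetilde B$ is $V$-trivial, with $k=r^2$.

The manifold $\widetilde B$ is a circle bundle over $\mathbb T^{n-3}$, so it has a Morse function with $\mu=8\cdot2^{n-5}$ critical points. The limit in Theorem \ref{construct} is therefore $8/(r^2\,b(B_0))$. This is $1/r^2$ in positive characteristic and $4/(3r^2)$ in characteristic zero. Finally, $B_0$ embeds in $\R^5$ \cite{Hi}. Its normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. Hence $B\times\R^2$ embeds in $\R^n$.

\smallskip
(3) Take $B=\mathbb{RP}^{n-2}$, $\widetilde B=S^{n-2}$ and $V=\pi_*\Bbbk$, and use Proposition \ref{trivial}(b). Here $k=\mu=2$ and $b(B)=n-1$, so the limit is $1/(n-1)$.
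\end{proof}

\begin{remark}
The examples in (1) make Theorem \ref{morse} an equality up to a bounded error. On each copy of $B\times W_N$, the local system $\sE$ is the pullback of $\mathrm{End}(V)\simeq V^{\oplus r}$. Hence $P(1)$ and $e(1)C(1)$ are both $4r^2b(B)N+O(1)$, and $R(1)=O(1)$.
\end{remark}

\end{document}
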